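\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\rmfamily\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\rmfamily\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calI}{\mathscr{I}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rmTan}{Tan}
\newcommand{\hel}{\hskip2.5pt{\vrule height7pt width.5pt depth0pt}%
\hskip-.2pt\vbox{\hrule height.5pt width7pt depth0pt}\,}
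\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{The dual of SBV by way of step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Special functions of bounded variation, dual space,
approximate germ, Hausdorff measure}
\subjclass[2020]{Primary 28A78, 28A75, 26A45, 46E99}

\begin{abstract}
We give a short proof of the theorem of Ph.~Bouafia and Th.~De Pauw
that represents the dual of $SBV(\Omega)$ by means of bounded functions
on a space $\hat\Omega$ of approximate germs of rectifiable sets. Once
rounded to multiples of $\eps$, the local densities of a functional fit
together exactly on $\hat\Omega$, so that neither differentiation of
integrals nor localizability is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq2$ and an open set $\Omega\subset\R^n$. This note
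concerns the continuous linear functionals on $SBV(\Omega)$, the Banach
space of special functions of bounded variation \cite[\S4.1]{AFP}. For
the larger space $BV$, the measures that act as such functionals were
studied by N.G.~Meyers and W.P.~Ziemer \cite{MZ} and by N.C.~Phuc and
M.~Torres \cite{PT}, while N.~Fusco and D.~Spector \cite{FS} represented
all functionals under the continuum hypothesis. For $SBV$, following
earlier work of Th.~De Pauw \cite{DP98}, Ph.~Bouafia and Th.~De Pauw
\cite{BDP24} obtained a representation formula in ZFC. We give a simpler
proof of their two theorems, which are \ref{dualL1} and \ref{main} below.

The norm of $u\in SBV(\Omega)$ is the sum of three $L^1$ norms, those of
$u$, of its approximate gradient $\nabla u$, and of its jump $j_u$. Only
the last causes trouble. It refers to a measure $\calI^{n-1}$, the part
of Hausdorff measure that lives on rectifiable sets, which is not
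$\sigma$-finite. A functional $\alpha$ on $L^1(\calI^{n-1})$ has a
density $\alpha_E$ on each rectifiable set $E$, but these densities need
not come from a single Borel function on $\Omega$; see \cite{DP24} for
the set theoretic side of the matter. In \cite{BDP24}, $\Omega$ is
therefore replaced with a space $\hat\Omega$ of germs, in which each $E$
lifts to a \emph{sheet}. What has to be shown is that the natural map
\[
\Upsilon\colon L^\infty(\hat\Omega)\to L^1(\calI^{n-1})^*
\]
is an isometric isomorphism.

We know of two earlier proofs. That of \cite[2.4--2.7]{BDP24} constructs
$\Upsilon^{-1}(\alpha)$ as a limit of averages of the $\alpha_E$ over
small balls. It requires the Lebesgue differentiation theorem on
rectifiable sets, a lemma showing that the limit depends only on the
germ, and a discussion of the germs at which there is no limit. The norm
is computed separately, with test functions. The other proof, outlined
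in \cite[2.8]{BDP24}, quotes the duality theorem for localizable measure
spaces. It thus rests on the theory developed in \cite{BDP23}, with its
lower densities and its almost disjoint families obtained from Zorn's
Lemma.

Our point is that $\Upsilon^{-1}(\alpha)$ need not be constructed. An
isometry defined on a Banach space has closed range, so it is enough to
come within $\eps$ of $\alpha$, and a step function does that. Two sheets
can meet only if the sets beneath them overlap in positive measure.
Consequently, a sheet whose density lies in $[k\eps,(k+1)\eps)$ never
meets a sheet whose density lies in another interval of this form, and
we may simply give the value $k\eps$ to all its points. One identity,
\eqref{distance} below, shows both that $\Upsilon$ is an isometry and
that this step function is a good approximation. The argument uses so
little that it also describes the dual of $L^1(\calH^d)$, a case left
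aside in \cite{BDP24}; see~\ref{hausdorff}.

The space $\hat\Omega$ and the passage from Theorem~\ref{dualL1} to
Theorem~\ref{main} are due to Bouafia and De Pauw, and items (1), (3),
(4) of Lemma~\ref{sheets} have counterparts in \cite[2.3, 2.4]{BDP24}.
Item (2) is analogous to the property of lower densities by which one
decomposes a measure space \cite[341M]{F3}. Describing a functional on
$L^1$ by its local densities is classical; see \cite{GR} for an account.
So is slicing a function into countably many level sets, as in the
proofs of approximate continuity \cite[2.9.13]{GMT} and of gluing in
localizable spaces \cite[213N]{F2}. Our contribution is the
approximation argument in the proof of Theorem~\ref{dualL1}. No result of
\cite{BDP23} or \cite{BDP24} is used.

\begin{Empty}[Notations]
We follow \cite{BDP24}. Lebesgue measure is $\calL^n$, Hausdorff measure
is $\calH^d$, $\calB(S)$ consists of the Borel subsets of $S$, and
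$\ominus$ and $\hel$ denote symmetric difference and restriction of a
measure. We write $\Theta^d(S,x)$ and $\Theta^{*\,d}(S,x)$ for the
$d$-dimensional density and upper density of $\calH^d\hel S$ at $x$
\cite[2.10.19]{GMT}. Upper and lower densities are Borel functions of
$x$. For subsets of $\Omega$, ``null'' and ``a.e.'' refer to
$\calH^{n-1}$ unless another measure is named. By the \emph{Riesz
Theorem} we mean that, on a $\sigma$-finite measure space, integration
identifies $L^\infty$ isometrically with the dual of $L^1$.
\end{Empty}

\section{Results}

\begin{Empty}[Rectifiable sets]
\label{rect}
A subset of $\Omega$ is \textbf{countably rectifiable} if countably many
Lipschitz images of $\R^{n-1}$ cover it up to a null set. We call it
\textbf{rectifiable} if, in addition, it is $\calH^{n-1}$-measurable and
has finite measure. We use the density theorem \cite[3.2.19 and
2.10.19(4)]{GMT}:
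\begin{enumerate}
\item[(A)] If $R$ is rectifiable, then $\Theta^{n-1}(R,x)=1$ for a.e.\
$x\in R$, and $\Theta^{n-1}(R,x)=0$ for a.e.\ $x\in\Omega\setminus R$.
\end{enumerate}
Thus the Borel set $\tilde R=\{x\in\Omega:\Theta^{n-1}(R,x)=1\}$ differs
from $R$ by a null set. We let $\calE$ be the collection of all sets
$\tilde R$, i.e.\ of the rectifiable sets $E$ such that $E=\tilde E$.
\end{Empty}

\begin{Empty}[The measure $\calI^{n-1}$]
\label{measure}
The measures $\calH^{n-1}\hel E$, $E\in\calE$, are directed upwards, so
\[
\calI^{n-1}(B)=\sup_{E\in\calE}\calH^{n-1}(B\cap E)
\]
defines a measure on $\calB(\Omega)$. It agrees with $\calH^{n-1}$ on
countably rectifiable Borel sets, since these are increasing unions of
rectifiable sets. Moreover:
\begin{enumerate}
\item[(B)] If $\calI^{n-1}(B)<\infty$, then $\calI^{n-1}(B\ominus E)=0$
for some $E\in\calE$.
\end{enumerate}
Indeed, choose $E_k\in\calE$ with $\calH^{n-1}(B\cap
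E_k)\to\calI^{n-1}(B)$ and put $R=B\cap\bigcup_kE_k$. Then
$\calH^{n-1}(R)=\calI^{n-1}(R)=\calI^{n-1}(B)$, and $E=\tilde R$ will do.
\end{Empty}

\begin{Empty}[The space of germs]
\label{germs}
Two sets $E,F\in\calE$ containing $x$ have the same \textbf{approximate
germ} at $x$, written $[E]_x=[F]_x$, if $\Theta^{n-1}(E\ominus F,x)=0$.
Put
\[
\hat\Omega=\{(x,[E]_x):x\in E\in\calE\},\qquad p(x,[E]_x)=x,
\]
and, for $E\in\calE$, define $\gamma_E\colon E\to\hat\Omega$ by
$\gamma_E(x)=(x,[E]_x)$. We call $\gamma_E(E)$ the \textbf{sheet} of $E$.
A set $A\subset\hat\Omega$ belongs to the $\sigma$-algebra $\hat\calA$
if every $\gamma_E^{-1}(A)$ is $\calH^{n-1}$-measurable, and then
$\mu_E(A)=\calH^{n-1}(\gamma_E^{-1}(A))$. Finally, $\hat\calI^{n-1}$ is
the least upper bound of the measures $\mu_E$. This means
\cite[1.68]{AFP} that $\hat\calI^{n-1}(A)$ is the supremum of the sums
$\sum_k\mu_{E_k}(A_k)$, where $E_k\in\calE$ and the $A_k\in\hat\calA$
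form a countable partition of $A$. The following merely restates these
definitions.
\begin{enumerate}
\item[(C)] A map $g$ on $\hat\Omega$ is measurable iff every
$g\circ\gamma_E$ is $\calH^{n-1}$-measurable, and a set
$N\subset\hat\Omega$ is $\hat\calI^{n-1}$-negligible iff every
$\gamma_E^{-1}(N)$ is null. In particular, $p$ is measurable, and
$\|g\|_\infty=\sup_{E\in\calE}\|g\circ\gamma_E\|_\infty$ for measurable
$g\colon\hat\Omega\to\R$.
\end{enumerate}
\end{Empty}

\begin{Lemma}
\label{sheets}
Let $E,F\in\calE$.
\begin{enumerate}
\item $\gamma_E=\gamma_F$ a.e.\ on $E\cap F$.
\item If the sheets of $E$ and $F$ meet, then $\calH^{n-1}(E\cap F)>0$.
\item $\hat\calI^{n-1}\hel p^{-1}(E)=\mu_E$.
\item $f\mapsto f\circ p$ maps $L^1(\calI^{n-1})$ isometrically into
$L^1(\hat\calI^{n-1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (A), $E\ominus F$ has density zero at a.e.\ point outside it.

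(2) If $E\cap F$ is null, then $E\ominus F$ contains almost all of $E$,
so it has density zero at no point of $E$.

(3) Clearly $p^{-1}(E)$ carries $\mu_E$. If $A\subset p^{-1}(E)$ is
measurable, then $\gamma_F^{-1}(A)\subset E\cap F$, whence
$\mu_F(A)\leq\mu_E(A)$ by (1). So $\mu_E$ is the largest of the $\mu_F$
on $p^{-1}(E)$.

(4) By (C), $p^{-1}(B)$ is negligible when $\calI^{n-1}(B)=0$. Hence (B)
and (3) give $\hat\calI^{n-1}(p^{-1}(B))=\calI^{n-1}(B)$ whenever
$\calI^{n-1}(B)<\infty$. Take $B=\{|f|>t\}$ and integrate over $t>0$.
\end{proof}

The next statement is \cite[2.7]{BDP24}.

\begin{Theorem}
\label{dualL1}
Setting
\[
\Upsilon(g)(f)=\int_{\hat\Omega}g\,(f\circ p)\,d\hat\calI^{n-1}
\]
yields an isometric isomorphism $\Upsilon$ from
$L^\infty(\hat\Omega,\hat\calA,\hat\calI^{n-1})$ onto
$L^1(\Omega,\calB(\Omega),\calI^{n-1})^*$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{sheets}(4), $\Upsilon$ is well defined. Let $\alpha\in
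L^1(\calI^{n-1})^*$. For $E\in\calE$, the Riesz Theorem gives a bounded
Borel function $\alpha_E\colon E\to\R$ such that
$\alpha(f)=\int_E\alpha_Ef\,d\calH^{n-1}$ for all integrable $f$
vanishing outside $E$. By uniqueness, $\alpha_E=\alpha_F$ a.e.\ on
$E\cap F$. As $E$ varies, these $f$ are dense in $L^1(\calI^{n-1})$, by
(B), so $\|\alpha\|=\sup_E\|\alpha_E\|_\infty$. Lemma~\ref{sheets}(3)
says that $\Upsilon(g)_E=g\circ\gamma_E$ a.e. Therefore
\begin{equation}
\label{distance}
\|\alpha-\Upsilon(g)\|=\sup_{E\in\calE}\|\alpha_E-g\circ\gamma_E\|_\infty .
\end{equation}
With $\alpha=0$, this and (C) show that $\Upsilon$ is an isometry. Its
range is thus closed, and it remains to see that the range is dense.

Fix $\alpha$ and $\eps>0$. Say that $F\in\calE$ has \emph{level}
$k\in\Z$ if $k\eps\leq\alpha_F<(k+1)\eps$ a.e.\ on $F$. Sets of different
levels have null intersection, so their sheets are disjoint, by
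Lemma~\ref{sheets}(2). We can therefore define $g\colon\hat\Omega\to\R$ by
\[
g=\begin{cases}
k\eps&\text{on the sheet of every set of level }k,\\
0&\text{at all remaining points.}
\end{cases}
\]
Given $E\in\calE$, partition it into the sets
$R_k=\{k\eps\leq\alpha_E<(k+1)\eps\}$, $k\in\Z$. The set $F=\tilde R_k$
has level $k$, and Lemma~\ref{sheets}(1) gives
$g\circ\gamma_E=g\circ\gamma_F=k\eps$ a.e.\ on $R_k$. Thus
$g\circ\gamma_E$ is measurable and a.e.\ within $\eps$ of $\alpha_E$.
Now $g\in L^\infty(\hat\calI^{n-1})$ by (C), and
$\|\alpha-\Upsilon(g)\|\leq\eps$ by \eqref{distance}.
\end{proof}

\begin{Remark}
\label{hausdorff}
The proof never needs a density to be \emph{equal} to $1$. Let $0<d<n$.
If $R\subset\Omega$ is $\calH^d$-measurable and $\calH^d(R)<\infty$, then
$\Theta^{*\,d}(R,\cdot)$ is positive $\calH^d$-a.e.\ on $R$ and zero
$\calH^d$-a.e.\ off $R$ \cite[6.2]{Mat}. Use these sets in place of the
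rectifiable ones, put $\tilde R=\{x\in\Omega:\Theta^{*\,d}(R,x)>0\}$, and
define germs by the condition $\Theta^d(E\ominus F,x)=0$. With $\calH^d$
in the roles of both $\calH^{n-1}$ and $\calI^{n-1}$, property (B) is
immediate, and the proofs of \ref{sheets} and \ref{dualL1} apply
unchanged. Hence $L^1(\Omega,\calB(\Omega),\calH^d)^*$ is isometrically
the $L^\infty$ space of the resulting space of germs.
\end{Remark}

\begin{Empty}[Tangent cones and jumps]
\label{tangent}
The approximate tangent cone $\rmTan^{n-1}(R,x)$ of a rectifiable set
$R$ is the intersection of the ordinary tangent cones at $x$ of all sets
$S$ with $\Theta^{n-1}(R\setminus S,x)=0$ \cite[3.2.16]{GMT}. Altering
$R$ by a set of density zero at $x$ does not affect it. So
$\rmTan^{n-1}([E]_x)=\rmTan^{n-1}(E,x)$ is well defined and, by (A), two
rectifiable sets have the same cone at a.e.\ common point. For a.e.\
$x\in R$ the cone is a hyperplane, which depends
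$\calH^{n-1}$-measurably on $x$ \cite[3.2.19, 3.2.25]{GMT}.

We also recall the structure of $u\in SBV(\Omega)$ \cite[3.77, 3.78,
\S4.1]{AFP}. Its approximate discontinuity set $S_u$ is Borel and
countably rectifiable, and
\[
Du=\nabla u\,\calL^n+j_u\,\calH^{n-1}\hel S_u .
\]
The Borel field $j_u$ vanishes off $S_u$ and is normal to $S_u$: if
$R\subset S_u$ is rectifiable, then $j_u(x)\perp\rmTan^{n-1}(R,x)$ for
a.e.\ $x\in R$. The norm of $u$ is $\int_\Omega|u|\,d\calL^n+|Du|(\Omega)$.
\end{Empty}

We can now derive the representation formula \cite[2.10]{BDP24}.

\begin{Theorem}
\label{main}
For every $\varphi\in SBV(\Omega)^*$ one can find
\[
f\in L^\infty(\Omega,\calB(\Omega),\calL^n),\quad
g\in L^\infty(\hat\Omega,\hat\calA,\hat\calI^{n-1};\R^n),\quad
h\in L^\infty(\Omega,\calB(\Omega),\calL^n;\R^n),
\]
with $g(x,[E]_x)\perp\rmTan^{n-1}([E]_x)$ at every point of
$\hat\Omega$, such that, for all $u\in SBV(\Omega)$,
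\begin{equation}
\label{formula}
\varphi(u)=\int_\Omega fu\,d\calL^n
+\int_{\hat\Omega}g\cdot(j_u\circ p)\,d\hat\calI^{n-1}
+\int_\Omega h\cdot\nabla u\,d\calL^n .
\end{equation}
\end{Theorem}

\begin{proof}
As $\calH^{n-1}$ and $\calI^{n-1}$ agree on the Borel subsets of $S_u$,
the map $u\mapsto(u,j_u,\nabla u)$ is a linear isometry of $SBV(\Omega)$
into
\[
L^1(\calL^n)\times L^1(\calI^{n-1};\R^n)\times L^1(\calL^n;\R^n),
\]
normed by the sum of the three norms. Extend $\varphi$ to this product by
the Hahn--Banach Theorem. The Riesz Theorem on the outer factors, and
Theorem~\ref{dualL1} on each coordinate of the middle one, give bounded
measurable $f$, $g_0$, $h$ for which \eqref{formula} holds with $g_0$ in
place of $g$.

Let $g(x,[E]_x)$ be the orthogonal projection of $g_0(x,[E]_x)$ onto
$\rmTan^{n-1}([E]_x)^\perp$. Then $g$ is bounded, and it is measurable by
(C) and \ref{tangent}. Let $u\in SBV(\Omega)$ and $E\in\calE$. We have
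$j_u(x)\perp\rmTan^{n-1}(E,x)$ for a.e.\ $x\in E$: this is trivial off
$S_u$, and follows from \ref{tangent} on $R=E\cap S_u$. Hence
$(g\circ\gamma_E)\cdot j_u=(g_0\circ\gamma_E)\cdot j_u$ a.e.\ on $E$. By
(C), $g\cdot(j_u\circ p)=g_0\cdot(j_u\circ p)$ holds
$\hat\calI^{n-1}$-a.e., which proves \eqref{formula}.
\end{proof}

\end{document}
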